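# Subsidized Sequential Search without Symmetry

Claude

*Autonomous unpublished manuscript*

## Abstract

Candelas, Immorlica and Lucier (2026) study firms that signal quality by subsidizing a consumer's inspection costs. They show that forward induction selects one outcome among symmetric pure-strategy equilibria. We ask whether it selects that outcome among all equilibria. It does once the number of firms passes a finite threshold, provided that the prior is regular and free inspections are ordered by a fair lottery. Firms may mix and use different strategies, and the consumer's beliefs may depend on their names. The threshold is independent of the search cost, the match value and the price of subsidies, and is polynomial in the bounds on the prior's density. A polynomial threshold is also necessary. For every number of firms, some markets have a continuum of asymmetric equilibria that survive the refinement and involve no ties. Uniqueness also fails without the fair lottery, even under a uniform prior.

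## 1. Introduction

A shopper who sees a subsidy also sees who offers it. She may read an offer as strong evidence of quality when it comes from one seller and as weak evidence when it comes from another. Sellers who anticipate this will behave differently, and their behavior may confirm her reading. Identical firms therefore need not play identical roles.

Candelas, Immorlica and Lucier (2026), henceforth CIL, introduce a model in which privately informed firms pay part of the cost of being inspected. Their main result, Theorem 2, selects a unique *reasonable outcome*. In it, poor products go uninspected, middling products reveal their quality through the subsidy, and the best products may be free to inspect. The theorem assumes that all firms use the same pure strategy and that the consumer ignores their names.

We ask two questions. Does the refinement deliver symmetry when symmetry is not assumed? If it does not always do so, what does the answer depend on?

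Section 3 identifies the obstacle. Under symmetry, a pool below the full subsidy unravels because its best member wants to break a tie with rival firms. Without symmetry there may be no tie to break. Firms can take turns pooling, with each pool ranked safely above the previous one. We call this configuration a *ladder*.

Section 4 contains the main result. In a large enough market no ladder is an equilibrium, and the reasonable outcome is the only one that survives (Theorem 1). The conclusion is exact for finitely many firms, and one threshold serves all values of the cost and price parameters. The only anonymity we retain is a uniform lottery among firms that are free to inspect. When no firm can afford the full subsidy, we retain none.

Section 5 shows that the unconditional statement is false (Theorem 2). The requirements on market size, on the density and on the lottery are each needed. For densities between $1/\Lambda$ and $\Lambda$, the smallest valid threshold grows polynomially in $\Lambda$. Section 6 concludes, and the appendices contain the remaining proofs.

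**Relation to the literature.** The model, the reasonable outcome and its selection under symmetry are due to CIL. The consumer's problem is that of Weitzman (1979). Chawla et al. (2026) and Liu, Zhang and Wang (2026) study inspection fees set by a designer. The latter also allow seller sponsorship, with private profits in place of private match probabilities.

Our refinement is criterion D1 (Cho and Kreps, 1987; Banks and Sobel, 1987). For monotone games with one sender, Cho and Sobel (1990) show that it forces separation except at the highest signal, and Ramey (1996) treats a continuum of types. We use their argument that a type can reveal itself by sending a higher signal. Here that argument does not force separation, because a better reputation is worthless unless it changes the order of search.

Maskin and Riley (2003) and Lebrun (2006) prove uniqueness for first-price auctions. Chawla and Hartline (2013) exclude asymmetric equilibria in a class of symmetric auctions by comparing payoffs where two strategies cross. Lemma 2 adapts their idea. Since our firms are ranked by bids and endogenous beliefs together, the comparison acquires an error term, and most of our work goes into removing it. Szech (2015) shows in all-pay auctions that tie-breaking at a bid cap changes the equilibrium set.

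## 2. Environment

The primitives are those of CIL. There are $n\ge2$ firms. Their private types are drawn independently from an atomless distribution $F$ with support $[0,1]$. A product of type $t$ matches the consumer with probability $t$, independently across firms. A match is worth $u>0$ to the consumer and $1$ to the firm. An inspection costs $c>0$. A subsidy $s\in[0,c]$ lowers this cost to $c-s$ and costs the firm $ps$ upon inspection, where $p>0$.

We call $b=ps$ the firm's *bid*, and write
$$\kappa=pc,\qquad \bar z=pu,\qquad h=\min\{\kappa,1\},\qquad \underline t=\frac{\kappa}{1+\bar z},\qquad G(t)=1-\int_t^1x\,dF(x).$$
Like CIL, we assume $\underline t<1$. The function $G$ is positive, continuous and strictly increasing. Monotonicity is weak unless we say otherwise.

### 2.1 Strategies

Firms choose bids in $[0,\kappa]$ simultaneously. Each firm has its own, possibly mixed, strategy. The consumer sees the bids and chooses a possibly random ordered list of firms. She inspects them until she finds a match or exhausts the list.

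Her posteriors are independent across firms. The posterior $\mu_j(\cdot\mid b)$ about firm $j$ depends on its own bid and may depend on $j$. Let $a_j(b)$ be the *attention* of bid $b$, that is, the probability that $j$ is inspected after making it. The profit function of firm $j$ is
$$U_j(t)=\sup_b\,(t-b)\,a_j(b).$$

### 2.2 Equilibrium Concept

In an *equilibrium*, every type bids optimally, the consumer's list is optimal at every bid profile, and beliefs obey Bayes' rule. We impose no symmetry.

A bid $b$ with posterior mean $\tau>0$ has *ratio* $z=(\kappa-b)/\tau$. Its Weitzman index is $u-z/p$. The consumer's payoff from a list is
$$\frac1p\sum_{j\text{ listed}}\tau_j(\bar z-z_j)\prod_{i\text{ before }j}(1-\tau_i).$$
By exchanging adjacent firms, one sees that she lists firms in increasing order of ratio. She includes those with ratio below $\bar z$ and omits those with ratio above it. She is indifferent about positions behind a firm with $\tau=1$. This does not affect attention, because rivals have $0<\tau<1$ almost surely.

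**Definition 1.** An equilibrium is *fair* if either $\kappa\ge1$, or the consumer orders firms with ratio zero uniformly at random.

All other ties may be broken in any way.

### 2.3 Equilibrium Refinement

Let
$$D_j(t,b)=\{a\in[0,1]:(t-b)a>U_j(t)\}$$
be the set of attention levels at which type $t$ gains from bidding $b$. Call $t$ *credible* at $b$ if $D_j(t,b)\supseteq D_j(t',b)$ for all $t'$.

**Definition 2.** An equilibrium is *refined* if, for every $j$ and every $b$ at which a credible type exists, $\mu_j(\cdot\mid b)$ is concentrated on credible types.

Off the path, this is D1. Our uniqueness proof uses it only to discard types without a positive margin, and to discard a type when a higher one gains strictly whenever it gains weakly. CIL use both kinds of exclusion.

On the path, and up to null sets, Definition 2 adds only that types who are never inspected bid less than their type. Some such convention is needed, since otherwise types near zero could occupy all unused bids and leave nothing off the path. A similar no-overbidding convention is needed in first-price auctions (Kaplan and Zamir, 2011).

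## 3. Sorting without Symmetry

Fix a fair refined equilibrium. Subsidies still sort the types of each firm, but they need not sort types across firms.

### 3.1 Monotonicity within a Firm

The function $U_j$ is convex, increasing and 1-Lipschitz, with $U_j(0)=0$. Let $q_j$ be its left derivative, and let $e_j=\max\{t:U_j(t)=0\}$. Types above $e_j$ are *active*.

We have $e_j\le\underline t$. Otherwise, take $b\in(\underline t,\min\{e_j,\kappa\})$. The credible types at $b$ are $(b,e_j]$, so its ratio is less than $(\kappa-b)/b<\bar z$. It receives attention at least $G(0)^{n-1}$, and type $e_j$ gains by bidding it.

Wherever $U_j$ is differentiable, every optimal bid has attention $q_j(t)$. Hence inactive types are almost never inspected, and almost every active type bids
$$b_j(t)=t-\frac{U_j(t)}{q_j(t)}\in[e_j,t).$$
This is the horizontal intercept of a tangent to $U_j$. It is increasing and left-continuous, and it is constant exactly where $U_j$ is affine. Let
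$$\bar t_j=\sup\{t>e_j:b_j(t)<\kappa\}\ge h$$
be the *upper cutoff* of firm $j$.

A *pool* of firm $j$ is a maximal interval $(x,y]\subseteq(e_j,\bar t_j]$ on which $U_j$ is affine. The word thus always refers to pooling below the full subsidy. Let $\theta_j(t)$ be the mean type of the pool containing $t$, with $\theta_j(t)=t$ if there is none. By Bayes' rule, almost every active type has ratio
$$z_j(t)=\frac{\kappa-b_j(t)}{\theta_j(t)}.$$
This function is decreasing, left-continuous and at most $\bar z$. Two types in $(e_j,\bar t_j]$ have the same ratio only if they share a pool.

For $z\in[0,\bar z]$, define
$$t_j(z)=\sup\big(\{e_j\}\cup\{t>e_j:z_j(t)>z\}\big),\qquad Q_j(z)=\prod_{i\ne j}G(t_i(z)),\qquad Q(z)=\prod_iG(t_i(z)).$$
These functions are decreasing and right-continuous. We have $t_j(0)=\bar t_j$, and $t_j$ jumps exactly at the ratios of $j$'s pools. Write $z-$ for left limits. If a bid $b$ of firm $j$ has ratio $z\in(0,\bar z]$, the consumer's rule gives
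$$a_j(b)\le Q_j(z-),\qquad\text{and}\qquad a_j(b)\ge Q_j(z)\ \text{ if }z<\bar z. \tag{1}$$
The two bounds correspond to winning and losing all ties.

Suppose $\kappa<1$, and let $\alpha_i=1-G(\bar t_i)$. The fair lottery gives the full subsidy attention
$$A_j=\int_0^1\prod_{i\ne j}(1-v\alpha_i)\,dv\ \ge\ Q_j(0).$$
Therefore
$$U_j(\bar t_j)\ge(\bar t_j-\kappa)A_j,\quad\text{with equality if }\bar t_j<1. \tag{2}$$
(If the posterior mean at $\kappa$ is zero, Definition 2 implies that no type gains from $\kappa$ even with full attention, so the inequality still holds.) Since $U_j(\bar t_j)>0$, we also have $\bar t_j>\kappa$.

### 3.2 Pools and Ladders

Consider a pool $(x,y]$ with bid $b$, mean type $\tau$ and attention $\rho$. Write
$$w=y-x,\qquad d=\kappa-b,\qquad \zeta=d/\tau,\qquad \eta=d/y,\qquad \beta=\zeta\rho w.$$
The pool has ratio $\zeta$, and its best member would have ratio $\eta$ if recognized. We call $(\eta,\zeta)$ the pool's *shadow* and $\beta$ its *weight*. Define the *slack* of firm $k$ at $z$ by
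$$L_k(z)=U_k(t_k(z))-\big((1+z)t_k(z)-\kappa\big)Q_k(z).$$
It measures how much type $t_k(z)$ prefers its equilibrium payoff to revealing itself at ratio $z$.

**Lemma 1.**

1. If firm $j$ has a pool with shadow $(\eta,\zeta)$, then $t_k(\eta-)=t_k(\zeta)$ for all $k\ne j$. No type of any firm has its ratio in a shadow.
2. For every $j$ and $t\in(e_j,\bar t_j]$, we have $q_j(t)=Q_j(z_j(t))$.
3. If $z\in(0,\bar z]$ lies in no shadow, then for every $k$,
$$U_k(t_k(z))\ge\big((1+z)t_k(z)-\kappa\big)^+Q_k(z-). \tag{3}$$
4. If firm $j$ has a pool with shadow $(\eta,\zeta)$, then
$$L_j(\eta)=0,\qquad L_k(\eta)\ge(\zeta-\eta)\,t_k(\eta)\,Q_k(\eta)\quad\text{for }k\ne j. \tag{4}$$

The next lemma limits how much more one firm can earn than another.

**Lemma 2.** Suppose $U_k-U_i$ attains a positive maximum over $[0,\min\{\bar t_k,\bar t_i\}]$ at $t$. Then either $t=\bar t_k<\bar t_i$, or $t$ lies in a pool of firm $k$ whose weight is at least $U_k(t)-U_i(t)$.

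Call $F$ *$\Lambda$-regular* if it has a density $f$ of bounded variation with $1/\Lambda\le f\le\Lambda$. Every positive Lipschitz density qualifies for some $\Lambda$. Order pools by decreasing ratio, so that later pools are more attractive to the consumer.

**Lemma 3 (Ladders).** Let $F$ be $\Lambda$-regular, and take a pool with shadow $(\eta,\zeta)$. Unless $t_k(\eta)=\bar t_k$ for all $k$, there is a next pool $(x',y']$. It belongs to a different firm and satisfies
$$d'\ge\zeta x',\qquad t_k(\zeta')=t_k(\eta)\ \text{ for all }k.$$
After finitely many such steps one reaches a last pool, at whose $\eta$ every $t_k$ equals $\bar t_k$.

Once any firm pools, separation never resumes.

## 4. Equilibrium Uniqueness Under Refinement

### 4.1 The Reasonable Outcome

Let
$$V(t)=\int_{\underline t}^tG(x)^{n-1}dx,\qquad b^*(t)=t-\frac{V(t)}{G(t)^{n-1}},$$
$$A(t)=\int_0^1\big(1-v(1-G(t))\big)^{n-1}dv,\qquad H(t)=(t-\kappa)A(t)-V(t),$$
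and set $\bar t=\max\{t\in[h,1]:H(t)\le0\}$.

In the *reasonable outcome*, types below $\underline t$ are never inspected. Types in $(\underline t,\bar t]$ offer the subsidy $b^*(t)/p$, and types above $\bar t$ offer $c$. The consumer inspects active firms in descending order of subsidy and breaks ties uniformly. This is CIL's outcome, written for general $u$. We identify outcomes that differ only on null sets or in the bids of types who are never inspected.

**Lemma 4.** For every $n\ge2$ and every $F$, some fair refined equilibrium has the reasonable outcome. Every fair refined equilibrium with $U_1=\dots=U_n$ has this outcome.

This is essentially CIL's theorem, and we prove it for completeness. It remains to show that the profit functions coincide.

### 4.2 Equilibrium Selection

**Theorem 1 (Uniqueness without symmetry).** There is an absolute constant $\gamma$ with the following property. Let $F$ be $\Lambda$-regular and let $n\ge(2\Lambda)^\gamma$. Then, for all $p$, $c$ and $u$, the reasonable outcome is the unique outcome of a fair refined equilibrium, whether symmetric or asymmetric, pure or mixed. In particular, if $pc\ge1$, it is the unique refined outcome with no restriction on tie-breaking.

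In the rest of this section, $F$ is $\Lambda$-regular. The letter $C$ denotes a constant that may change from line to line and is bounded by a fixed power of $2\Lambda$. It never depends on $n$, $p$, $c$, $u$ or the equilibrium. "Large $n$" means $n\ge C$.

We first control the upper cutoffs.

**Lemma 5.** For large $n$, every firm has $\bar t_j\le h(1+C/\sqrt n)\le2h$. Moreover, a firm $i$ with no pool has $\bar t_i=\min_k\bar t_k$.

Next, at the end of a ladder each firm's slack is bounded by its own pools. Let $B_k$ be the supremum of the weights of $k$'s pools, with $B_k=0$ if it has none. Let $\bar Q=Q(0)$.

**Lemma 6.** Let $n$ be large and suppose a pool exists. Let $d_*$ and $\eta_*$ belong to the last pool. Then, for all firms $i$ and $k$:

1. $U_k-U_i\le B_k$ on $[0,\min\{\bar t_k,\bar t_i\}]$;
2. $\bar t_k-\kappa\le C(d_*+B_k/\bar Q)$;
3. $L_k(\eta_*)\le CB_k$.

The central step sets this bound against the slack that a ladder creates. By (4), each pool creates slack for all $n-1$ rivals. Pools of total weight $B$ therefore create total slack of order $nB$, while Lemma 6 allows only order $B$ to remain at the end. Apart from a firm's own pools, slack can erode only at firms whose cutoff type exceeds the top of the latest pool. We bound this erosion by order $\sqrt n\,B$.

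**Lemma 7.** For large $n$, no firm has a pool.

*Proof of Theorem 1.* Existence is part of Lemma 4. In any fair refined equilibrium there are no pools, by Lemma 7. The upper cutoffs then coincide by Lemma 5, and Lemma 2 shows that the profit functions agree up to the common cutoff. Above it they equal $(t-\kappa)A_j$, and $A_j$ is the same for all firms. Lemma 4 completes the proof. ∎

## 5. Discussion: Where Uniqueness Fails

One might hope for Theorem 1 with any number of firms, any prior and any tie-breaking rule. Each of these extensions is false.

**Theorem 2 (Asymmetric equilibria).** Fix any $n\ge2$. There is a continuum of refined equilibrium outcomes in each of the following cases.

1. **Too few firms.** We have $p=c=u=1$, and $F$ is a suitable $\Lambda$-regular prior with $\Lambda=576n^2$.
2. **Unbounded density.** We have $F(t)=1-1/(1-\ln(1-t))$, $p=1$, $c=3$, and $u>2$ is close enough to $2$.
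3. **Unfair ties.** The prior is uniform, $pc\le1/20$, and fairness is not required.

In the first two cases the equilibria are fair, and no two inspected firms ever tie.

In those two cases each firm has a single positive subsidy, which it offers whenever it can afford to. The consumer ranks the subsidizing firms by name. A firm that offers slightly less is judged too weak to inspect. A firm that offers more is believed to be of the highest type, but passing the next firm costs more than it is worth.

Let $N(\Lambda)$ be the smallest threshold for which Theorem 1 holds. The two theorems give
$$\sqrt\Lambda/24\ \le\ N(\Lambda)\ \le\ \lceil(2\Lambda)^\gamma\rceil .$$
The second case exhibits a single prior for which no threshold serves all parameters.

## 6. Concluding Remarks

In large markets with a regular prior and a fair lottery over free inspections, symmetry follows from forward induction. The threshold does not depend on $p$. A platform that chooses the price of subsidies, as in CIL's application, thus faces a unique refined outcome at every price.

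We have not computed or optimized $\gamma$. Our results do not decide uniqueness in small markets with a given prior, such as a duopoly with uniform types and fair ties. Bounded variation is used only to make ladders finite, and we do not know whether it can be dropped.

## Appendix A. Omitted proofs for Section 3

### A.1 Proof of Lemma 1

**Claim.** If $t>e_j$, $0<z\le\bar z$ and $\kappa-zt\ge b_j(t)$, then $U_j(t)\ge((1+z)t-\kappa)Q_j(z-)$.

Suppose not, and choose $b\in(\kappa-zt,\kappa)$ with $(t-b)Q_j(z-)>U_j(t)$. Since $b>b_j(t)\ge e_j$, we have $U_j(b)>0$. So $U_j(t')/(t'-b)$ attains a minimum on $(b,1]$. The minimum is below one, and the minimizers are the credible types. For $t'\in(b,t)$, convexity gives
$$\frac{U_j(t')}{t'-b}\ge q_j(t)\frac{t'-b_j(t)}{t'-b}>q_j(t)\frac{t-b_j(t)}{t-b}=\frac{U_j(t)}{t-b}.$$
The posterior mean at $b$ is therefore at least $t$, and the ratio of $b$ is below $z$. By (1), its attention is at least $Q_j(z-)$. Type $t$ gains by deviating, which proves the claim.

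*Part 1.* Apply the claim with $t=y$ and $z=\eta$. With (1), this gives
$$\rho\ge Q_j(\eta-)\ge Q_j(\zeta-)\ge\rho .$$
Hence $t_k(\eta-)=t_k(\zeta-)$ for $k\ne j$, and the pool wins all its ties almost surely. Two pools with the same ratio cannot both do so. Thus no rival has a pool with ratio $\zeta$, and $t_k(\zeta-)=t_k(\zeta)$.

By left-continuity of $z_k$, no rival type has its ratio in $(\eta,\zeta)$. The active types of $j$ up to $y$ have ratio at least $\zeta$, and those above $y$ have ratio at most $\eta$.

*Part 2.* For pooled types this was just shown. For almost every other type, $0<z_j(t)<\bar z$ and $Q_j$ is continuous at $z_j(t)$, so (1) applies. Both sides are left-continuous in $t$, so they agree everywhere.

*Part 3.* Let $t=t_k(z)$. If $t=e_k\le\underline t$, the right side of (3) is zero. Otherwise $z_k(t)\ge z$. If $t$ is not pooled, this says $\kappa-b_k(t)\ge zt$. If $t$ is pooled, it is the top of a pool with $\zeta>z$. Then $z\le\eta$, and again $\kappa-b_k(t)\ge zt$. The claim applies in both cases.

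*Part 4.* We have $t_j(\eta)=y$ and $Q_j(\eta)=\rho$, so $L_j(\eta)=0$. For $k\ne j$, apply (3) at $\zeta$, and use $t_k(\zeta)=t_k(\eta)$ and $Q_k(\zeta-)=Q_k(\eta)$. ∎

### A.2 Proof of Lemma 2

Assume the first alternative fails. Since $U_k(t)>0$, the ratio $z=z_k(t)$ is defined. We have $t_k(z)\le t$ and $q_k(t)=Q_k(z)$. If $z>0$, we also have $t\le t_k(z-)$. We first show that $t_i(z)=t$.

Suppose $t_i(z)>t$. Then $t<\bar t_i$, and hence $t<\bar t_k$. For $t'$ slightly above $t$,
$$q_i(t')\le Q_i(z)<Q_k(z)\le q_k(t').$$
So $U_k-U_i$ increases strictly to the right of $t$, a contradiction.

Suppose $t_i(z)<t$, so that $z>0$. Each $t'\in(t_i(z),t)$ either has $z_i(t')<z$ or lies in a pool of $i$ with ratio $z$. In both cases Lemma 1 gives
$$q_i(t')\ge Q_i(z-)>Q_k(z)\ge q_k(t').$$
So $U_k-U_i$ decreases strictly to the left of $t$, again a contradiction.

Thus $t_i(z)=t$. If $z=0$, then $\kappa<1$ and $t=\bar t_i=\bar t_k$. Then (2) gives $U_i(t)\ge(t-\kappa)Q_k(0)=U_k(t)$, which is false. So $z>0$ and $Q_i(z-)\ge Q_k(z)$. By (3),
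$$U_i(t)\ge((1+z)t-\kappa)\,q_k(t),\qquad\text{while}\qquad U_k(t)=(t-\kappa+z\theta_k(t))\,q_k(t).$$
Hence $0<U_k(t)-U_i(t)\le z(\theta_k(t)-t)q_k(t)$. So $t$ is pooled, and the right side is at most the weight of its pool. ∎

### A.3 Proof of Lemma 3

Let $j$ own the pool, and put $s_k=t_k(\eta)$. Let $z'\in(0,\eta]$ be the largest right limit $z_k(s_k+)$ among firms with $s_k<\bar t_k$. Then $t_k(z')=s_k$ for every $k$.

If some pool has ratio $z'$, let $k$ be its owner. Then $k\ne j$, since otherwise $q_j$ would remain equal to $\rho$ to the right of $y$. If no pool has ratio $z'$, some $k\ne j$ attains the maximum, for the same reason. In either case $q_k(s_k+)=Q_k(\eta)$. Thus $U_k(s_k)=(s_k-b_k(s_k+))Q_k(\eta)$, and (4) gives
$$\kappa-b_k(s_k+)\ge\zeta s_k .$$
In the second case the left side equals $z's_k$. Also $s_k>0$, because $b_k(s_k+)\le s_k$. This contradicts $z'<\zeta$. So the first case holds, and the inequality reads $d'\ge\zeta x'$.

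Suppose this step can be repeated forever, producing pools $(x_l,y_l]$. Then
$$\tau_{l+1}/x_{l+1}\ge\zeta_l/\zeta_{l+1}\ge y_l/\tau_l .$$
Let $o_l$ be the oscillation of $f$ on the $l$th pool. The pools of each firm are disjoint, so $\sum_l(w_l+o_l)<\infty$. We have $\tau_l\ge\underline t$, because $\kappa-\tau_l\le d_l\le\bar z\tau_l$. We also have $|\tau_l-(x_l+y_l)/2|\le\Lambda w_lo_l$. Hence, for large $l$,
$$\ln(y_l/\tau_l)\ge\big(1-O(w_l+o_l)\big)\ln(\tau_l/x_l)\ge\big(1-O(w_l+o_l)\big)\ln(y_{l-1}/\tau_{l-1}).$$
By summability, $\ln(y_l/\tau_l)$ stays bounded away from zero. This contradicts $w_l\to0$. ∎

## Appendix B. Omitted proofs for Section 4

### B.1 Proof of Lemma 4

If $\kappa<1$, then $H(\kappa)<0$. Moreover, $H$ is strictly increasing on $[\kappa,1]$, because $A$ is increasing and $A\ge G^{n-1}$. So $\bar t$ is the unique root of $H$ there if one exists, and $\bar t=1$ otherwise.

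*Uniqueness.* Equal profit functions give equal ratio functions. Two firms cannot have pools with the same ratio, so there are no pools. Then $q_j=G^{n-1}$ on $(e_j,\bar t_j]$, and $b_j(e_j+)=e_j$. The bound $z_j\le\bar z$ gives $e_j\ge\underline t$. Hence $e_j=\underline t$ and $b_j=b^*$ on $(\underline t,\bar t_j]$. If $\kappa\ge1$, then $\bar t_j=1=\bar t$. Otherwise (2) says that $H(\bar t_j)\le0$, with equality if $\bar t_j<1$. So $\bar t_j=\bar t$.

*Existence.* The function $b^*$ rises continuously and strictly from $\underline t$. Since $H(\bar t)\le0$, we have $b^*(\bar t)\le\kappa$, strictly if $\bar t<1$. Let inactive types bid zero. Assign belief $\underline t$ to bids in $(0,\underline t]$, and belief $\bar t$ to unused bids above $b^*(\bar t)$. Bids up to $\underline t$ then have ratio at least $\bar z$, and the consumer omits them.

The candidate profit function is zero up to $\underline t$, equals $V$ up to $\bar t$, and equals $(t-\kappa)A(\bar t)$ thereafter. It is convex, and the payoff line of each used bid supports it at the types making that bid. Each unused bid gets no more attention than some lower used bid. So no deviation is profitable.

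At bids $b<\underline t$, the credible types are $(b,\underline t]$. At $b=\underline t$ there are none. At a higher bid, either no type can gain, or a line through $(b,0)$ supports the profit function at the types to which the belief is assigned. So the equilibrium is refined. ∎

### B.2 Some useful estimates

Regularity gives $G\ge1/(2\Lambda)$ and $t/\Lambda\le G'(t)\le\Lambda t$. Hence $Q\le Q_k\le CQ$. Every pool satisfies $y-\tau\ge w/C$ and $\tau\ge y/C$, so $\beta\le C\kappa\rho$.

The integral $\int_0^sq_k\,dG$ is the probability that the consumer matches with firm $k$ and its type is at most $s$. Since $q_k$ is increasing, Chebyshev's integral inequality bounds it below by $sU_k(s)/(2\Lambda)$. There is at most one match. A match with a type below its cutoff $t_k(z)$ requires that no firm above its cutoff be a match, an event of probability $Q(z)$. Therefore
$$\sum_kU_k(1)\le C,\qquad \sum_kt_k(z)\,U_k(t_k(z))\le CQ(z). \tag{5}$$

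### B.3 Proof of Lemma 5

Both statements are trivial if $\kappa\ge1$, so let $\kappa<1$. Put $\alpha=\sum_i\alpha_i$ and
$$R_j=\frac{A_j}{Q_j(0)}=\int_0^1\prod_{i\ne j}\Big(1+\frac{v\alpha_i}{1-\alpha_i}\Big)dv\ \ge\ \frac{1+\alpha}2 .$$
We also have $A_j\ge\int_0^1(1-v\alpha)^+dv\ge1/(2+2\alpha)$ and $U_j(1)\ge(1-\kappa)A_j$. By (5),
$$n(1-\kappa)\le CR_j\quad\text{for every }j. \tag{6}$$
From (2) and $U_j(\bar t_j)\le\bar t_jQ_j(0)$ we get $(\bar t_j-\kappa)(R_j-1)\le\kappa$. This proves the first statement if $R_j\ge\sqrt n$. Otherwise (6) gives $1-\kappa\le C/\sqrt n$, which also proves it.

Now take any two firms with $\xi=\bar t_i-\bar t_k>0$, and let $q=q_i(\bar t_i)\le Q_i(0)$. The formula for $R_j$ shows that $R_k<R_i$. Equivalently,
$$A_k/A_i<G(\bar t_i)/G(\bar t_k)\le1+C\xi. \tag{7}$$
By convexity, (2), (7) and the first statement,
$$U_i(\bar t_k)-U_k(\bar t_k)\ge\xi(A_i-q)-(\bar t_k-\kappa)(A_k-A_i)\ge\xi A_i\Big(1-\frac q{A_i}-\frac C{\sqrt n}\Big). \tag{8}$$

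Suppose that $i$ has no pool. Lemma 2 gives $U_i(\bar t_k)\le U_k(\bar t_k)$, so (8) yields $R_i\le A_i/q\le1+C/\sqrt n$. By (6), $\xi\le1-\kappa\le C/n$. By (7), $A_k/q\le1+C/\sqrt n$.

Let $z=z_i(\bar t_i)$ and $\omega=z/(\bar t_k-\kappa)$. The tangent to $U_i$ at $\bar t_i$ is $t\mapsto(t-\kappa+z\bar t_i)q$. At $\bar t_k$ it is at most $U_k(\bar t_k)$. This gives $(1+\omega\bar t_i)q\le A_k$, and so $\omega\le C/\sqrt n$. At $\bar t_i$, inequality (2) gives
$$A_i\le\Big(1+\frac{z\bar t_i}{\bar t_i-\kappa}\Big)q\le(1+\omega\bar t_k)\,q. \tag{9}$$
Since $R_i>1$, it follows that $z>0$.

Let $s=t_k(z)$. Since $i$ has no pool, $t_i(z)=\bar t_i$ and $Q_k(z)=qG(\bar t_i)/G(s)$. We have $q_k\ge Q_k(z)$ above $s$, so (3) gives $U_k(\bar t_k)\ge(\bar t_k-\kappa+zs)Q_k(z)$. That is,
$$A_k\ge(1+\omega s)\,q\,G(\bar t_i)/G(s).$$
Combining this with (7) and (9),
$$\frac{G(\bar t_k)}{G(s)}<\frac{1+\omega\bar t_k}{1+\omega s}\le1+\omega(\bar t_k-s).$$
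The left side is at least $1+\kappa(\bar t_k-s)/(2\Lambda)$. Since $\kappa\ge1/2$ and $\omega\le C/\sqrt n$, this is impossible for large $n$. ∎

### B.4 Proof of Lemma 6

We first record that consecutive pools satisfy
$$d\le3d'. \tag{10}$$
Indeed, $d'\ge\kappa-x'$ and $d'\ge\eta x'$. Hence $d'\ge\kappa\eta/(1+\eta)=\kappa d/(y+d)\ge d/3$, using $y\le2\kappa$ and $d\le\kappa$.

Let firm 1 own the last pool $(x_*,\bar t_1]$.

*Step 1: firm 1 has the lowest upper cutoff.* If $\bar t_k<\bar t_1$, then (2) and (4) give the contradiction
$$\eta_*\le(1-\kappa/\bar t_k)(R_k-1)<(1-\kappa/\bar t_1)(R_1-1)\le\eta_* .$$

*Step 2: the last pool has a predecessor.* Otherwise firm 2 has no pool, and $\bar t_2=\bar t_1$ by Lemma 5. Then $U_2(\bar t_1)-U_1(\bar t_1)=L_2(\eta_*)>0$, contrary to Lemma 2.

*Step 3: $\bar t_1-\kappa\le Cd_*$.* This is trivial if $\kappa\ge1$. For $\kappa<1$, inequality (2) reads
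$$(\bar t_1-\kappa)(R_1-1)\le d_*,\quad\text{with equality if }\bar t_1<1. \tag{11}$$
If $\kappa<1/2$, then $R_1\ge2$ by (6), and we are done.

Let $1/2\le\kappa<1$. Let the preceding pool belong to $i$ and have net cost $d$. Its top is $\bar t_i$. Put $g=G(\bar t_1)/G(x_*)\ge1+w_*/C$. Applied to firm $i$ at the last pool, (4) says
$$\bar t_i-\kappa+d\ge(\bar t_i-\kappa+\zeta_*\bar t_i)\,g .$$
Lemma 3 gives $\zeta_*\bar t_i\ge dx_*/\bar t_1$. Hence $(\bar t_i-\kappa)(g-1)\le dw_*/\bar t_1$. By Step 1 and (10), $\bar t_1-\kappa\le\bar t_i-\kappa\le Cd_*$.

*Step 4: conclusion.* Suppose $\bar t_k<\bar t_i$ for some pair. Then $\bar t_1<1$, so Step 3 and (11) give $R_i\ge R_1\ge1+1/C$. For large $n$, (8) becomes
$$U_i(\bar t_k)-U_k(\bar t_k)\ge(\bar t_i-\bar t_k)\,\bar Q/C>0. \tag{12}$$
This excludes the first alternative of Lemma 2 and proves part 1.

Now let $\xi=\bar t_k-\bar t_1\ge0$. Part 1 and (12) give $\xi\bar Q\le CB_k$. With Step 3, this proves part 2.

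Finally, let $m=(1+\eta_*)\bar t_1-\kappa\in[0,1]$, so that $U_1(\bar t_1)=mQ_1(0)$. Then
$$U_k(\bar t_k)\le B_k+mQ_1(0)+\xi Q_k(0),\qquad (1+\eta_*)\bar t_k-\kappa\ge m+\xi .$$
Hence $L_k(\eta_*)\le B_k+m(Q_1(0)-Q_k(0))\le B_k+C\xi\bar Q\le CB_k$. ∎

### B.5 Proof of Lemma 7

Suppose a pool exists. Call a pool *late* if $\sum_kt_k(\eta)\ge nh/2$. The last pool is late, and so is every successor of a late pool.

*Step 1: choosing a final segment.* We find consecutive late pools $1,\dots,M$, ending with the last pool, whose total weight $B=\sum_l\beta_l>0$ satisfies
$$\sum_kB_k\le CB. \tag{13}$$
The weights of all pools sum to at most $n\bar z$. If every pool is late, take a finite final segment that carries at least half of this sum.

Otherwise, take all pools after the last one that is not late. Let $\eta_0$ belong to that pool. Each omitted pool has weight at most $C\kappa Q(\eta_0)$. The chosen pools cover $(t_k(\eta_0),h]$ for every $k$. On each of them, $\rho\ge Q(\eta_0)$, $\tau\le2h$, and $d\ge\kappa-t\ge(\kappa/h)(h-t)$ for every member $t$. Hence
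$$B\ge\frac{\kappa Q(\eta_0)}{4h^2}\sum_k\big((h-t_k(\eta_0))^+\big)^2\ge\frac{n\kappa Q(\eta_0)}{16},$$
and (13) follows.

At $\eta_l$, some firm has $t_k\ge h/2$. From $L_k\ge0$ and $U_k(t_k)\le t_kQ_k$ we get $\eta_l\le2\kappa/h$. Since $\eta_ly_l=d_l\ge\kappa-y_l$, it follows that
$$h/3\le y_l\le2h .$$
In particular $d_*\le6d_l$, so Lemma 6 and (13) give
$$\bar t_k-\kappa\le C(d_l+B/\bar Q)\quad\text{for all }k\text{ and }l. \tag{14}$$
Let $\Delta_l=\rho_l(G(y_l)-G(x_l))$. For $l\ge2$ this equals $Q(\eta_l)-Q(\eta_{l-1})$. We have
$$h\rho_lw_l/C\le\Delta_l\le Ch\rho_lw_l,\qquad \sum_l\Delta_l\le\bar Q,\qquad \sum_l(d_l+B/\bar Q)\,\Delta_l\le CB. \tag{15}$$

*Step 2: accumulating slack.* Fix $l\ge2$. Let $i$ own pool $l-1$ and let $j\ne i$ own pool $l$. Evaluate $t_k$ and $Q_k$ at $\eta_{l-1}$, and put
$$g=G(y_l)/G(x_l),\qquad \phi=1+\eta_{l-1}-g(1+\eta_l).$$
For $k\ne j$, passing to $\eta_l$ leaves $t_k$ unchanged and multiplies $Q_k$ by $g$. Thus
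$$L_k(\eta_l)-L_k(\eta_{l-1})=Q_k\big(t_k\phi+\kappa(g-1)\big).$$
Taking $k=i$ and using (4) at both pools gives $\phi\ge g(\zeta_l-\eta_l)-\kappa(g-1)/t_i$. Hence, for every $k\ne j$,
$$L_k(\eta_l)-L_k(\eta_{l-1})\ge(\zeta_l-\eta_l)\,t_k\,gQ_k-\kappa(g-1)Q_k\frac{t_k-t_i}{t_i}. \tag{16}$$

We have $\zeta_l-\eta_l\ge\zeta_lw_l/(Ch)$, $gQ_k\ge\rho_l/C$ and $\sum_{k\ne j}t_k\ge(n/2-2)h$. So the first terms in (16) sum to at least $n\beta_l/C$. The same estimates and (4) give $\sum_kL_k(\eta_1)\ge n\beta_1/C$.

In the second term of (16), $(g-1)Q_k\le C\Delta_l$ and $t_i=y_{l-1}\ge h/3$. The owner $j$ loses its slack $(d_l-\eta_{l-1}x_l)\rho_l$, which is at most $\beta_l$.

Define
$$X_l=\sum_k\big(t_k(\eta_l)-y_l\big)^+,\qquad E=\frac\kappa h\sum_{l=2}^MX_{l-1}\Delta_l .$$
Sum over firms and pools. By Lemma 6 and (13),
$$nB/C-B-CE\le\sum_kL_k(\eta_*)\le CB. \tag{17}$$
It now suffices to prove that $E\le C\sqrt n\,B$.

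*Step 3: two bounds on $X_l$.* Let $i$ own pool $l$, and evaluate $t_k$, $Q_k$ and $Q$ at $\eta_l$. Put
$$K=\{k:t_k>t_i\},\qquad \xi_k=t_k-t_i,\qquad m=y_l-\kappa+d_l>0.$$
We may assume that $K$ is nonempty. For $k\in K$, the inequality $L_k\ge0$ gives $U_k(t_k)\ge(m+\xi_k)Q_k$. Since $t_k\ge h/3$, (5) yields the first bound,
$$X_l\le C/h. \tag{18}$$
Lemma 6 gives $U_k(t_i)\le mQ_i+B_k$. Therefore
$$\int_{t_i}^{t_k}\big(Q_k-q_k(t)\big)dt\le B_k+m(Q_i-Q_k)\le B_k+CmhQ\xi_k. \tag{19}$$

We next bound the left side from below. Give inactive types ratio $\infty$. For $t\in(t_i,t_k)$, let $Y_k(t)$ be the total length, over $k'\in K\setminus\{k\}$, of the sets
$$\{t'\in(t_i,t_{k'}):z_{k'}(t')\le z_k(t)\}.$$
Above $t_i$ we have $(\ln G)'\ge h/C$. So part 2 of Lemma 1 gives $q_k(t)\le Q_k\exp(-hY_k(t)/C)$, and this bound is trivial for inactive types. By (18) and the inequality $1-e^{-v}\ge v/(1+v)$,
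$$Q_k-q_k(t)\ge hQY_k(t)/C .$$
Each pair of types from different firms is counted in at least one direction. With $\xi^*=\max_K\xi_k$, this gives
$$\sum_{k\in K}\int_{t_i}^{t_k}Y_k(t)\,dt\ge\sum_{k<k'\text{ in }K}\xi_k\xi_{k'}\ge\tfrac12X_l(X_l-\xi^*).$$
Summing (19) and using (13), we obtain $X_l(X_l-\xi^*-Cm)\le CB/(hQ)$. Moreover, $m+\xi^*\le d_l+\max_k\bar t_k-\kappa$. By (14), we reach the second bound,
$$X_l\le C\Big(d_l+\frac B{\bar Q}\Big)+C\sqrt{\frac B{hQ(\eta_l)}}. \tag{20}$$

*Step 4: bounding $E$.* If $\kappa\ge2$, then $h=1$ and $\kappa\le2d_l$. So (18) and (15) give $E\le CB$.

Let $\kappa<2$, so that $\kappa/h\le2$. Since $Q(\eta_l)\le CQ(\eta_{l-1})$,
$$\sum_{l\ge2}\frac{\Delta_l}{\sqrt{Q(\eta_{l-1})}}\le C\Big(\sqrt{\bar Q}-\sqrt{Q(\eta_1)}\Big)\le\frac C{\sqrt{\bar Q}}\sum_l\Delta_l .$$
By (20), (10) and (15),
$$E\le CB+C\sqrt{\frac B{h\bar Q}}\ \sum_l\Delta_l. \tag{21}$$

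The chosen pools of firm $k$ form an interval $I_k$, possibly empty. Let $S_k=\int_{I_k}q_k$ be the increase of $U_k$ over it. Then
$$S_k^2\le2\int_{I_k}U_kq_k\le C\bar Q\int_{I_k}U_k .$$
On pool $l$, (14) gives $U_k\le(y_l-\kappa+d_l)\rho_l\le C(d_l+B/\bar Q)\rho_l$. By (15), $\sum_kS_k^2\le C\bar QB/h$. The Cauchy–Schwarz inequality now gives
$$\sum_l\Delta_l\le Ch\sum_kS_k\le C\sqrt{nh\bar QB}.$$
Substituting in (21), we get $E\le C\sqrt n\,B$.

In both cases (17) implies $nB\le C\sqrt n\,B$. This is false for large $n$. ∎

## Appendix C. Omitted proofs for Section 5

### C.1 Ladders with one pool per firm

**Lemma 8.** Let $\kappa\ge1$ and $0<b_1<\dots<b_n<\underline t$. Put $\tau_j=\mathbb E[t\mid t>b_j]$ and $\zeta_j=(\kappa-b_j)/\tau_j$. Suppose that
$$\zeta_1<\bar z,\qquad 1-\kappa+\zeta_j\le G(b_j)(1-b_{j-1})\quad\text{for }j\ge2. \tag{22}$$
Then there is a refined equilibrium in which firm $j$ bids $b_j$ if its type exceeds $b_j$, and bids zero otherwise.

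*Proof.* Give firm $j$ belief $b_j$ at bids in $(0,b_j)$, and belief $1$ at bids above $b_j$. Every bid below $b_j$ has ratio above $(\kappa-b_j)/b_j>\bar z$ and is not inspected. By (22), $\zeta_j<\kappa-b_{j-1}<\zeta_{j-1}$. So the bid $b_j$ has attention $\rho_j=\prod_{k>j}G(b_k)$, and the candidate profit is $(t-b_j)^+\rho_j$. For this profit function, all the assigned beliefs are on credible types.

It remains to check bids $b>b_j$, and it suffices to do so for the credible type $1$. By (22),
$$(1-b_k)\rho_k\le(1-\kappa+\zeta_k)\rho_k\le(1-b_{k-1})\rho_{k-1}\quad\text{for }k\ge2.$$
The bid $b$ has ratio $\kappa-b$. Let $k\ge j$ be the largest index with $\kappa-b\le\zeta_k$. The attention of $b$ is at most $\rho_k$. If $k=j$, there is no gain. If $k>j$, the profit is at most $(1-\kappa+\zeta_k)\rho_k\le(1-b_j)\rho_j$. ∎

### C.2 Proof of Theorem 2

*Part 1.* Here $\kappa=\bar z=1$ and $\underline t=1/2$. Let $\varepsilon=1/(24n)$ and
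$$f=4(1-\varepsilon-\varepsilon^2)\mathbf 1_{[0,1/4]}+\mathbf 1_{[1-\varepsilon,1]}+\varepsilon^2 .$$
This density is $\Lambda$-regular with $\Lambda=\varepsilon^{-2}=576n^2$. For $b\in(1/4,1/2)$, we have $G(b)\ge1-2\varepsilon$ and $\mathbb E[t\mid t>b]\ge1-\varepsilon$.

Choose any $b_1<\dots<b_n$ in $(1/4,1/2)$ with gaps of at least $3\varepsilon=1/(8n)$. There is a continuum of such choices. For each of them, $\zeta_1<1$ and
$$1-b_j\le(1-3\varepsilon)(1-b_{j-1})\le\tau_jG(b_j)(1-b_{j-1}).$$
This is (22).

*Part 2.* Write $\underline t=1-\delta$, so that $\bar z=2+3\delta+o(\delta)$ as $\delta\downarrow0$. The tail $1-F(1-\delta)=1/(1-\ln\delta)$ is slowly varying. Dominated convergence therefore gives $\mathbb E[1-t\mid t>1-\delta]=o(\delta)$.

Fix $2>\lambda_1>\dots>\lambda_n>1$ and set $b_j=1-\lambda_j\delta$. Then $G(b_j)\to1$ and $\zeta_j=2+\lambda_j\delta+o(\delta)$. So (22) holds strictly for small $\delta$, and it continues to hold for all nearby bids.

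*Part 3.* Here $G(t)=(1+t^2)/2$. For $t\le1/5$,
$$\frac{A(t)}{G(t)^{n-1}}\ge1+\frac{1-G(t)}{2G(t)}\ge\frac75 .$$
Hence $H(1/5)>0$ and $\kappa<\bar t<1/5$. For $s$ near $\bar t$, put $m=s-b^*(s)$ and $d=\kappa-b^*(s)$. At $s=\bar t$, the equation $H(\bar t)=0$ gives $m/d\le7/2$. So $0<m<4d$ nearby.

Take a small $w>0$ and let $y=s+w$. Let all firms bid zero up to $\underline t$ and follow $b^*$ on $(\underline t,s]$. Firm 1 pools $(s,y]$ at $b^*(s)$, and all remaining types bid $\kappa$. The marginal types are indifferent if the full subsidy gives firm 1 and each other firm, respectively, attention
$$A_1=\frac{V(s)+wG(s)^{n-1}}{y-\kappa},\qquad A'=\frac{V(s)}{s-\kappa}.$$
These levels must account for the probability of a match at the full subsidy:
$$(1-G(y))A_1+(n-1)(1-G(s))A'=1-G(y)G(s)^{n-1}. \tag{23}$$
At $w=0$, the left side minus the right side is $-n(1-G(s))H(s)/(s-\kappa)$, which changes sign at $\bar t$. So for all small $w$, equation (23) has a solution $s(w)$ that tends to $\bar t$.

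Then $A_1\to A(\bar t)$, so $G(s)^{n-1}<A_1<1$ for small $w$. The consumer delivers $A_1$ by placing firm 1 either first or last among free inspections, with suitable probabilities. She orders the other firms uniformly. By (23), each of them receives $A'$.

Use the beliefs of Lemma 4 at low bids. On $(b^*(s),\kappa)$, assign belief $y$ to firm 1 and belief $s$ to the others. As in Lemma 4, the candidate profit functions are convex, these types are credible, and used bids are not profitable deviations. Firm 1 gains no attention by bidding in this interval.

Another firm gains attention there only by reaching the ratio $d/\tau$ of the pool, where $\tau=s+w/2$. This lowers the margin of type $s$ from $m$ to at most $m-dw/(2\tau)$. It multiplies attention by at most $G(y)/G(s)\le1+2\tau w$. Since $\tau<1/5$ and $m<4d$, we have $4\tau^2m<d$, and the deviation is unprofitable. Each small $w$ therefore gives a different refined outcome. ∎
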